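\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ann}{\operatorname{Ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Key Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Strict log-concavity of the Kirchhoff polynomial via a sum of squares over spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Nagaoka and Yazawa proved that the Kirchhoff polynomial of a connected simple graph is strictly homogeneous log-concave at every nonnegative point whose support contains a spanning tree.
Their argument combines the log-concavity theorem for matroids with the theory of prehomogeneous vector spaces.
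In this paper, we derive their theorem directly from the definition of the polynomial.
We write the quadratic form in question as a weighted sum of squares, indexed by pairs of spanning forests with two components.
The squares coming from a single spanning tree already force strictness.
The identity is obtained from a telescoping sum along a path and one application of the product rule, without determinants or diagonalization.
The strong Lefschetz property and the Hodge--Riemann relation at degree one follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma=(V,E)$ be a connected graph with $r+1$ vertices and $n$ edges. For $A\subseteq E$, put $x_A=\prod_{e\in A}x_e$. The \emph{Kirchhoff polynomial} of $\Gamma$ is the form of degree $r$ given by
\[
F_\Gamma=\sum_{T}x_T,
\]
where $T$ runs over the (edge sets of the) spanning trees.
Anari, Oveis Gharan, and Vinzant \cite{AGV} established log-concavity for the basis generating function of every matroid, and so for $F_\Gamma$.
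Nagaoka and Yazawa \cite{NY} obtained the following strict version, in which $H_F$ is the Hessian matrix, $\nabla F$ is the gradient as a row vector, and
\[
C_{T>0}=\{\bm a\in\R_{\ge0}^E \mid a_e>0\text{ for all }e\in T\}\supseteq(\R_{>0})^E .
\]

\begin{theorem}[Nagaoka--Yazawa, cf.\ Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $\Gamma$ is simple and $r\ge2$. If $T$ is a spanning tree, $\bm a\in C_{T>0}$, and $s>\frac{r-1}{r}$, then
\[
\bigl(-F_\Gamma H_{F_\Gamma}+s(\nabla F_\Gamma)^\top\nabla F_\Gamma\bigr)\big|_{\bm x=\bm a}\ \text{ is positive definite}.
\]
Moreover, $H_{F_\Gamma}|_{\bm x=\bm a}$ has signature $(+,-,\dots,-)$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm:intro} from first principles. It has two steps.
First, Euler's identity reduces everything to the case $s=1$.
Second, for the derivative $\partial_{\bm y}$ in any direction $\bm y\in\R^E$, we prove the polynomial identity (cf.\ Theorem \ref{thm:sos})
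\begin{equation}\label{eq:intro}
(\partial_{\bm y}F_\Gamma)^2-F_\Gamma\,\partial_{\bm y}^2F_\Gamma
=\sum_{S,S'}x_Sx_{S'}\bigl(u_S^\top L(\bm y)\,u_{S'}\bigr)^2 .
\end{equation}
Here $S$ and $S'$ are spanning forests with two components, $u_S$ is the indicator vector of one component of $S$, and $L(\bm y)$ is the reduced Laplacian with weights $\bm y$.
The forests obtained by deleting one edge from $T$ have positive weight on $C_{T>0}$, and their indicator vectors span $\R^r$. So the right-hand side vanishes there only if $L(\bm y)=0$, which for a simple graph means $\bm y=\bm 0$.

Let us compare this with earlier work.
The proof in \cite{NY} finds the Hessian determinant for complete graphs, using relative invariants of prehomogeneous vector spaces and an eigenvalue computation of Yazawa \cite{Yazawa}. It then invokes \cite{AGV} and deletes edges one at a time.
Murai, Nagaoka, and Yazawa \cite{MNY} later treated all simple matroids on the open orthant, by an induction on Hodge--Riemann relations that rests on the Lorentzian property \cite{BH}. Yan \cite{Yan} extended this study to the facets of the orthant.
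The assertion on the whole of $C_{T>0}$, however, is false for general simple matroids (Remark \ref{rem:plane}).

The closest earlier argument is that of Jakobson and Rivin \cite[Theorems 3 and 4]{JR}. They proved concavity of $\log F_\Gamma$ from the matrix-tree theorem, by showing that the second derivative of $\log\det$ along a line of positive definite matrices is negative; see \cite{BGLS} for the analogue for hyperbolic polynomials.
Although it predates Theorem \ref{thm:intro}, their argument can be completed to a proof of it, and this is the simplest route that we can extract from the literature.
Written out in full, it needs the matrix-tree theorem, the derivatives of the determinant and of the inverse matrix, the positive definiteness of the reduced Laplacian, and a factorization of positive definite matrices.
Identity \eqref{eq:intro} is their second-derivative formula with the denominators cleared, but our proof of it needs none of these inputs.
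It uses Kirchhoff's forest solution of the network equations \cite{Kirchhoff}, which we obtain in one line from a telescoping sum.
The identity is also equivalent to the classical Rayleigh formula (Remark \ref{rem:credit}).
Thus the ingredients are old, and our contribution is the direct path from the definition of $F_\Gamma$ to the full theorem. No result from the references is used in the proofs.

The rest of the paper is arranged as follows.
Section \ref{sec:hom} contains the reduction to $s=1$, and Section \ref{sec:forests} records three elementary facts about graphs.
In Section \ref{sec:main}, we prove \eqref{eq:intro} and the main theorem.
In Section \ref{sec:app}, we deduce the consequences for the algebra introduced by Maeno and Numata \cite{MN}.

\section{Homogeneous polynomials}\label{sec:hom}

Throughout this section, $F\in\R[x_1,\dots,x_n]$ is homogeneous of degree $r\ge2$.
For a constant column vector $\bm y\in\R^n$, we put $\partial_{\bm y}=\sum_i y_i\,\partial/\partial x_i$. Then
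\begin{equation}\label{eq:form}
\bm y^\top\bigl(-FH_F+s(\nabla F)^\top\nabla F\bigr)\bm y=s(\partial_{\bm y}F)^2-F\,\partial_{\bm y}^2F .
\end{equation}

\begin{definition}[cf.\ {\cite[Section 2.3]{NY}}]
The polynomial $F$ is \emph{strictly log-concave} at $\bm a\in\R^n$ if the quadratic form \eqref{eq:form} in $\bm y$, evaluated at $\bm x=\bm a$, is positive definite for $s=1$.
It is \emph{strictly homogeneous log-concave} at $\bm a$ if this holds for every $s>\frac{r-1}{r}$.
\end{definition}

The two notions agree wherever $F$ is positive. Statements of this kind are standard (cf.\ \cite[Proposition 2.33]{BH}), and we include the proof.

\begin{lemma}\label{lem:euler}
Suppose that $F(\bm a)>0$ and that $F$ is strictly log-concave at $\bm a$.
Then $F$ is strictly homogeneous log-concave at $\bm a$, and $H_F|_{\bm x=\bm a}$ has one positive and $n-1$ negative eigenvalues.
\end{lemma}

\begin{proof}
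Evaluate everything at $\bm a$. Euler's identity for $F$ and for its partial derivatives gives $(\nabla F)\bm a=rF>0$ and $\bm a^\top H_F=(r-1)\nabla F$.
Hence $\R^n=\R\bm a\oplus W$, where $W=\{\bm z\mid(\nabla F)\bm z=0\}$. For $\bm y=c\bm a+\bm z$ with $\bm z\in W$, we get
\[
\bm y^\top H_F\,\bm y=r(r-1)Fc^2+\bm z^\top H_F\,\bm z,
\qquad (\nabla F)\bm y=rFc .
\]
Strict log-concavity gives $\bm z^\top H_F\bm z<0$ for $\bm z\in W\setminus\{\bm 0\}$, so the first equation shows that the signature is as stated. By the two equations, \eqref{eq:form} equals
\[
\Bigl(s-\frac{r-1}{r}\Bigr)(rFc)^2-F\,\bm z^\top H_F\,\bm z ,
\]
which is positive when $s>\frac{r-1}{r}$ and $\bm y\ne\bm 0$.
\end{proof}

\section{Spanning forests}\label{sec:forests}

From now on, $\Gamma$ is a connected simple graph on $V=\{0,1,\dots,r\}$ with $r\ge2$.
We regard a column vector $v\in\R^r$ as a function on $V$ by setting $v_0=0$.
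For an edge $e=\{i,j\}$ with $i<j$, define $b_e\in\R^r$ by $b_e^\top v=v_j-v_i$.

\begin{definition}
The \emph{reduced Laplacian} is the symmetric $r\times r$ matrix
\[
L(\bm x)=\sum_{e\in E}x_e\,b_eb_e^\top .
\]
A \emph{$2$-forest} is a set $S\subseteq E$ such that $(V,S)$ is a forest with exactly two components.
We write $u_S\in\R^r$ for the indicator vector of the component that does not contain $0$.
\end{definition}

If $e$ is an edge of a spanning tree $T$, then $T-e:=T\setminus\{e\}$ is a $2$-forest.

\begin{lemma}\label{lem:graph}
The following hold.
\begin{enumerate}
\item[(i)] If $L(\bm y)=0$, then $\bm y=\bm 0$.
\item[(ii)] For a $2$-forest $S$ and an edge $e$, we have $b_e^\top u_S=\pm1$ if $S=T-e$ for a spanning tree $T\ni e$, and $b_e^\top u_S=0$ otherwise.
\item[(iii)] For every spanning tree $T$ and every $v\in\R^r$,
\[
v=\sum_{e\in T}(b_e^\top u_{T-e})(b_e^\top v)\,u_{T-e}.
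\]
In particular, the vectors $u_{T-e}$ $(e\in T)$ span $\R^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Gamma$ is simple, the $(i,j)$ entry of $L(\bm y)$ is $-y_e$ for an edge $e=\{i,j\}$ with $i,j\ne0$. Once these coordinates vanish, the $(j,j)$ entry is $y_e$ for an edge $e=\{0,j\}$.

(ii) We have $b_e^\top u_S=\pm1$ if $e$ joins the two components of $S$, and $b_e^\top u_S=0$ otherwise. The first case occurs exactly when adding $e$ to $S$ gives a spanning tree.

(iii) The $k$th coordinate of $u_{T-e}$ is $1$ if $e$ lies on the path in $T$ from $0$ to $k$, and is $0$ otherwise.
If this path traverses $e$ from $i$ to $j$, then $(b_e^\top u_{T-e})(b_e^\top v)=v_j-v_i$.
So the $k$th coordinate of the sum telescopes to $v_k-v_0=v_k$.
\end{proof}

\section{Main result}\label{sec:main}

We first state the theorem of \cite[Theorem 4.2]{NY} in its complete form.

\begin{theorem}[Main result]\label{thm:main}
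Let $\Gamma$ be a connected simple graph with $r+1\ge3$ vertices and $n$ edges, and let $T$ be a spanning tree.
Then $F_\Gamma$ is strictly homogeneous log-concave at every $\bm a\in C_{T>0}$, and in particular on $(\R_{>0})^n$.
At each such point, $H_{F_\Gamma}$ has one positive and $n-1$ negative eigenvalues, so that $(-1)^{n-1}\det H_{F_\Gamma}|_{\bm x=\bm a}>0$.
\end{theorem}

We write $F=F_\Gamma$. The theorem is a consequence of the following identity.

\begin{theorem}\label{thm:sos}
For every $\bm y\in\R^E$, we have
\[
(\partial_{\bm y}F)^2-F\,\partial_{\bm y}^2F=\sum_{S,S'}x_Sx_{S'}\bigl(u_S^\top L(\bm y)\,u_{S'}\bigr)^2
\]
as polynomials in $\bm x$, where $S$ and $S'$ run independently over the $2$-forests.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bm a\in C_{T>0}$ and $\bm y\ne\bm 0$. At $\bm x=\bm a$, every term of the sum in Theorem \ref{thm:sos} is nonnegative.
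By Lemma \ref{lem:graph} (i) and (iii), the matrix $L(\bm y)$ is nonzero and the vectors $u_{T-e}$ span $\R^r$. Hence $u_{T-e}^\top L(\bm y)u_{T-f}\ne0$ for some $e,f\in T$, possibly equal.
The corresponding weight $a_{T-e}\,a_{T-f}$ is positive, so the sum is positive.
Thus $F$ is strictly log-concave at $\bm a$. Since $F(\bm a)\ge a_T>0$, Lemma \ref{lem:euler} applies.
\end{proof}

It remains to prove Theorem \ref{thm:sos}. For this we use the symmetric matrix
\[
G=\sum_S x_S\,u_Su_S^\top ,
\]
where $S$ runs over the $2$-forests. We abbreviate $L=L(\bm x)$.

\begin{obs}
For all $\bm y\in\R^E$, we have
\begin{equation}\label{eq:key}
\tr\bigl(GL(\bm y)\bigr)=\partial_{\bm y}F
\qquad\text{and}\qquad
GL=LG=F\cdot I_r .
\end{equation}
Indeed, Lemma \ref{lem:graph} (ii) turns each of the following sums over pairs $(S,e)$ into a sum over pairs $(T,e)$ with $e\in T$:
\begin{align*}
\tr\bigl(GL(\bm y)\bigr)&=\sum_{S,e}x_S\,y_e\,(b_e^\top u_S)^2
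=\sum_T\sum_{e\in T}x_{T-e}\,y_e=\partial_{\bm y}F,\\
GLv&=\sum_{S,e}x_S\,x_e\,(b_e^\top u_S)(b_e^\top v)\,u_S
=\sum_T x_T\,v=Fv .
\end{align*}
In the second line, $v\in\R^r$ is arbitrary and the sum over $e\in T$ is evaluated by Lemma \ref{lem:graph} (iii). Finally, $LG=(GL)^\top$.
\end{obs}

\begin{proof}[Proof of Theorem \ref{thm:sos}]
Let a prime denote $\partial_{\bm y}$, and put $Y=L(\bm y)$. Then $Y$ is a constant matrix and $L'=Y$. Differentiating \eqref{eq:key} gives
\[
\tr(G'Y)=F''\qquad\text{and}\qquad G'L+GY=F'\cdot I_r .
\]
Multiply the second equation on the right by $GY$ and take the trace. Since $LG=F\cdot I_r$ and $\tr(GY)=F'$, the result is
\[
FF''+\tr(GYGY)=(F')^2 .
\]
Substituting the definition of $G$ and using the symmetry of $Y$, we obtain
\[
\tr(GYGY)=\sum_{S,S'}x_Sx_{S'}\tr\bigl(u_Su_S^\top Yu_{S'}u_{S'}^\top Y\bigr)
=\sum_{S,S'}x_Sx_{S'}\bigl(u_S^\top Yu_{S'}\bigr)^2 .\qedhere
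\]
\end{proof}

The proof of the main result is now complete. We close the section with an example and some remarks.

\begin{example}
Let $\Gamma$ be the triangle, with variables $x_1,x_2,x_3$ on the edges $\{0,1\},\{0,2\},\{1,2\}$. Then $F=x_1x_2+x_1x_3+x_2x_3$.
The $2$-forests are the single edges, with $u_S=(0,1)^\top,(1,0)^\top,(1,1)^\top$ respectively. Theorem \ref{thm:sos} reads
\begin{align*}
(\partial_{\bm y}F)^2-F\,\partial_{\bm y}^2F
={}&x_1^2(y_2+y_3)^2+x_2^2(y_1+y_3)^2+x_3^2(y_1+y_2)^2\\
&+2x_1x_2y_3^2+2x_1x_3y_2^2+2x_2x_3y_1^2 .
\end{align*}
For $T=\{\{0,1\},\{0,2\}\}$, the three terms not involving $x_3$ already form a positive definite form in $\bm y$ on $C_{T>0}$.
\end{example}

\begin{remark}\label{rem:credit}
The equation $GL=F\cdot I_r$ is the forest formula for the potentials in an electrical network. The formula and the idea of summing over spanning trees go back to Kirchhoff \cite{Kirchhoff}; see also \cite{Biggs}.
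Comparing coefficients of $y_ey_f$ shows that Theorem \ref{thm:sos} is equivalent to the Rayleigh formula
\[
\frac{\partial F}{\partial x_e}\frac{\partial F}{\partial x_f}-F\frac{\partial^2F}{\partial x_e\partial x_f}=(b_e^\top Gb_f)^2\qquad(e,f\in E),
\]
of which an inductive proof is given in \cite{CH}.
Where $F\ne0$, we have $G=FL^{-1}$, and we recover the formula $\partial_{\bm y}^2\log F=-\tr(L^{-1}YL^{-1}Y)$ underlying \cite{JR}.
The expansion over pairs of forests makes the sign visible. It even shows that, for each real $\bm y$, all coefficients of $(\partial_{\bm y}F)^2-F\,\partial_{\bm y}^2F$ as a polynomial in $\bm x$ are nonnegative.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} is sharp on $\R_{\ge0}^E$.
For $s=\frac{r-1}{r}$, the form \eqref{eq:form} at $\bm x=\bm a$ vanishes at $\bm y=\bm a$.
If $\bm a\in\R^E_{\ge0}$ lies in none of the cones $C_{T>0}$, then $F(\bm a)=0$, and the form has rank at most $1<n$ for every $s$.
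\end{remark}

\begin{remark}\label{rem:plane}
The statement on $C_{T>0}$ does not extend to all simple matroids.
Let $P$ be the basis generating function of the projective plane over $\mathbb F_3$, a cubic form in $13$ variables, and let $\bm a$ be the indicator vector of a basis $B$.
For each point $k$, the quadric $\partial P/\partial x_k$ is a polynomial in the four linear forms $\sum_{j\in\lambda\setminus\{k\}}x_j$, where $\lambda$ is a line through $k$.
Hence $H_P|_{\bm x=\bm a}=\sum_{k\in B}H_{\partial P/\partial x_k}$ has rank at most $12$.
As $P(\bm a)=1$, Lemma \ref{lem:euler} shows that $P$ is not strictly log-concave at $\bm a$.
\end{remark}

\section{Applications}\label{sec:app}

We finish by recovering the Lefschetz-type consequences drawn in \cite[Section 5]{NY}, at all points of the cones $C_{T>0}$.

\begin{definition}[cf.\ \cite{MN}]
Let $\Ann(F_\Gamma)$ be the ideal of polynomials $P$ with $P(\partial)F_\Gamma=0$, where $P(\partial)$ is obtained by substituting $\partial/\partial x_e$ for $x_e$. We put
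\[
R_\Gamma^*=\bigoplus_{k=0}^rR_\Gamma^k=\R[x_e\mid e\in E]/\Ann(F_\Gamma),
\]
and $[P]=P(\partial)F_\Gamma\in\R$ for $P\in R^r_\Gamma$.
For $\ell_{\bm a}=\sum_ea_ex_e$, the \emph{Hodge--Riemann form} on $R^1_\Gamma$ is $Q_{\bm a}(\xi,\eta)=[\xi\,\ell_{\bm a}^{r-2}\eta]$.
\end{definition}

\begin{corollary}
Let $\Gamma$ and $T$ be as in Theorem \ref{thm:main}, and let $\bm a\in C_{T>0}$.
Then $\times\ell_{\bm a}^{r-2}:R_\Gamma^1\to R_\Gamma^{r-1}$ is bijective.
The form $Q_{\bm a}$ has one positive and $n-1$ negative eigenvalues, and it is negative definite on the kernel of $\times\ell_{\bm a}^{r-1}:R^1_\Gamma\to R^r_\Gamma$.
\end{corollary}

\begin{proof}
A form $P$ of degree $d$ satisfies $\partial_{\bm a}^dP=d!\,P(\bm a)$. Therefore
\[
\bigl(Q_{\bm a}(x_e,x_f)\bigr)_{e,f}=(r-2)!\,H_{F}|_{\bm x=\bm a},
\qquad
[\ell_{\bm a}^{r-1}\ell_{\bm z}]=(r-1)!\,(\partial_{\bm z}F)(\bm a).
\]
The matrix on the left is invertible by Theorem \ref{thm:main}. So the $x_e$ form a basis of $R^1_\Gamma$, the map $\times\ell_{\bm a}^{r-2}$ is injective, and $Q_{\bm a}$ has the stated signature.
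The map $P\mapsto P(\partial)F$ embeds $R_\Gamma^{r-1}$ in the space of linear forms, so $\dim R_\Gamma^{r-1}\le n$ and $\times\ell_{\bm a}^{r-2}$ is bijective.
By the second equation, the kernel of $\times\ell_{\bm a}^{r-1}$ corresponds to the hyperplane $W$ in the proof of Lemma \ref{lem:euler}, on which $H_F|_{\bm x=\bm a}$ is negative definite.
\end{proof}

\begin{remark}
The corollary does not extend to all degrees. Takahashi \cite{Takahashi} found graphs on eight vertices for which $R^*_\Gamma$ fails the strong Lefschetz property at degree three.
\end{remark}

\end{document}
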